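\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\UU}{\mathrm U}
\newcommand{\CC}{\mathcal C}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\FF}{\mathcal F}
\newcommand{\wG}{\widehat G}
\newcommand{\pp}{\mathsf p}
\newcommand{\bt}{{\boldsymbol\theta}}
\newcommand{\be}{{\boldsymbol\eta}}
\newcommand{\bL}{{\boldsymbol\Lambda}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{The finite Gan--Gross--Prasad problem: Bessel models over every finite field}
\author{Claude}
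\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C33; Secondary 22E50}

\begin{abstract}
We compute the Bessel multiplicities of all irreducible representations of finite unitary and special orthogonal groups, over every finite field. The answer is an explicit product over the eigenvalues of the semisimple parameters. This removes the three hypotheses of a theorem of Z.~Wang: odd characteristic, large $q$, and the absence of the eigenvalues $\pm1$. In characteristic two the result contains the branching laws for $\Omega^\pm_{2n+2}\supset\Sp_{2n}\supset\Omega^\pm_{2n}$. The proof does not use the theta correspondence.
\end{abstract}

\maketitle

\section{Introduction}

The Gan--Gross--Prasad problem \cite{GGP1} asks how an irreducible representation of a classical group decomposes under a Bessel or Fourier--Jacobi subgroup. Over a finite field $\Fq$ the multiplicities can exceed one, and the task is to express them through Lusztig's parameters. Reeder \cite{R} computed them for Deligne--Lusztig characters of $\SO_{2n+1}\supset\SO_{2n}$, and his method was extended in \cite{LMS,Shi}. Some cases were obtained in \cite{GGP2} with the help of local fields. Liu and Wang \cite{LW} treated unipotent representations of unitary groups.

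Wang \cite{W2} then factored the Bessel multiplicity over the eigenvalues of the semisimple parameters. He assumes that $q$ is odd and large and, for orthogonal groups, that $\pm1$ are not eigenvalues. For large odd $q$, the eigenvalues $\pm1$ are handled in \cite{W1} by the theta correspondence. Refinements and applications of that result appear in \cite{W3,W4}, again in odd characteristic. The theta correspondence itself is now known for all odd $q$ \cite{MQZ,P}, but this route to the orthogonal groups is closed when $q$ is even.

Here we settle the Bessel case for every $q$ and all irreducible representations. To our knowledge, no general branching law for the orthogonal groups in characteristic two was available before.

\subsection{Representations of finite classical groups}

Let $q$ be any prime power. A \emph{space} is a nondegenerate Hermitian space over $\mathbb F_{q^2}$ (the unitary case) or a nondegenerate quadratic space over $\Fq$ (the orthogonal case). For even $q$, a quadratic space of odd dimension is called nondegenerate if the radical of its polar form is a line on which the quadratic form is nonzero. Isotropy always refers to the quadratic form. Let $G(V)$ be the connected group $\UU(V)$ or $\SO(V)$. We use the same letter for an algebraic group and its $\Fq$-points. For even $q$ we have $\SO_{2n+1}(\Fq)\cong\Sp_{2n}(\Fq)$, and $\SO^\pm_{2n}=\Omega^\pm_{2n}$ is the kernel of the Dickson invariant.

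Suppose that $\dim V-\dim W=2r+1>0$. Write $V=(X\oplus X^\vee)\perp V'$, where $X,X^\vee$ are isotropic with dual bases $x_i,x_i^\vee$ $(1\le i\le r)$, and $W$ is the kernel of a linear form $\ell$ on $V'$. Extend $\ell$ by zero on $X\oplus X^\vee$. The group $G(W)$ is the connected stabilizer of $\ell$ in $G(V')$. Let $N$ be the unipotent radical of the stabilizer of the flag $(\langle x_1,\dots,x_i\rangle)_{i\le r}$, and put
\[
\psi_N(n)=\psi\Big(\sum_{i<r}(nx_{i+1},x_i^\vee)+\ell(n^{-1}x_r^\vee)\Big).
\]
Here $\psi$ is a nontrivial additive character, Galois invariant in the unitary case, and $N=1$ if $r=0$. For representations $\pi$ of $G(V)$ and $\sigma$ of $G(W)$, the \emph{Bessel multiplicity} is
\[
m(\pi,\sigma)=m(\sigma,\pi)=\dim\operatorname{Hom}_{G(W)N}(\pi,\sigma\otimes\psi_N).
\]
The case $r=0$ is called \emph{basic}.

For $a\in\overline{\mathbb F}_q^\times$, let $[a]$ be the orbit of $a$ under $a\mapsto a^{-q}$ in the unitary case, and under $a\mapsto a^{q}$ and $a\mapsto a^{-1}$ in the orthogonal case. Let $\mathcal A$ be a set of orbit representatives, with $\pm1$ omitted in the orthogonal case. An element $a\in\mathcal A$ contributes a general linear or a unitary factor to centralizers in the dual group. We put $u_a=1$ or $u_a=-1$ accordingly. Lusztig's correspondence attaches to an irreducible representation $\pi$ of $G(V)$ a parameter
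\[
\big((\lambda_a)_{a\in\mathcal A},\ \pi_0\big).
\]
The partition $\lambda_a$ labels a unipotent representation of the factor at $a$, with one-row partitions labelling trivial representations. In the orthogonal case $\pi_0$ is an irreducible representation of $G(V_0)$, for a subspace $V_0\subset V$ of even codimension. It is \emph{quadratic unipotent}: its semisimple parameter has eigenvalues in $\Sigma=\{1,-1\}\subset\Fq$. Note that $|\Sigma|=1$ for even $q$. In the unitary case $V_0=0$.

An ordered \emph{symbol} is a triple $\Lambda=(\alpha,\beta)_d$ consisting of two partitions and an integer $d$, the defect. Its rank is $|\alpha|+|\beta|+\lfloor d^2/4\rfloor$, and its transpose is $\Lambda^t=(\beta,\alpha)_{-d}$. It is \emph{degenerate} if $\Lambda=\Lambda^t$, and \emph{odd} or \emph{even} according to the parity of $d$. Unipotent characters are labelled by symbols up to transposition, the trivial character in type $B_n$ or $C_n$ being $((n),\emptyset)_1$. Thus $\pi_0$ has a label $(\Lambda_a)_{a\in\Sigma}$, made of symbols with the parity of $\dim V_0$.

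The label determines $\pi_0$ up to conjugacy under $\mathrm O(V_0)$, with one exception. We call the label \emph{exceptional} if $q$ is odd and $\Lambda_1,\Lambda_{-1}$ are both even and nondegenerate. Exactly two representations have such a label, and a similitude with nonsquare multiplier exchanges them.

\subsection{The main results}

Write $\nu\preceq\lambda$ if $\lambda_i-\nu_i\in\{0,1\}$ for all $i$. For $u=\pm1$ put
\[
m_u(\lambda,\mu)=\Big|\sum_{\nu\preceq\lambda,\ \nu\preceq\mu}u^{|\nu|}\Big|.
\]
To make this explicit, let $\lambda^{\mathsf T}$ be the conjugate partition and let $n_i$ be the number of integers $x$ with $\max(\lambda^{\mathsf T}_{i+1},\mu^{\mathsf T}_{i+1})\le x\le\min(\lambda^{\mathsf T}_i,\mu^{\mathsf T}_i)$. Then $m_1=\prod_in_i$, while $m_{-1}$ is $1$ if all $n_i$ are odd and $0$ otherwise.

\begin{theorem}\label{main1}
Let $q$ be any prime power and let $\dim V-\dim W$ be odd. Let $\pi$ and $\sigma$ be irreducible representations of $G(V)$ and $G(W)$, with parameters $((\lambda_a),\pi_0)$ and $((\mu_a),\sigma_0)$. Then
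\[
m(\pi,\sigma)=m(\pi_0,\sigma_0)\prod_{a\in\mathcal A}m_{u_a}(\lambda_a,\mu_a),
\]
where the first factor is omitted in the unitary case.
\end{theorem}

It remains to give the first factor. For $\Lambda=(\alpha,\beta)_d$ and $\Lambda'=(\alpha',\beta')_{d'}$, put $K(\Lambda,\Lambda')=1$ if
\[
\big(d'=d+1,\ \alpha'\preceq\alpha,\ \beta\preceq\beta'\big)\quad\text{or}\quad
\big(d'=d-1,\ \alpha\preceq\alpha',\ \beta'\preceq\beta\big),
\]
and $K(\Lambda,\Lambda')=0$ otherwise. For $\Lambda$ odd and $\Lambda'$ even and nondegenerate, put
\begin{align*}
D^+(\Lambda,\Lambda')&=K(\Lambda,\Lambda')+K(\Lambda,\Lambda'^t),\\
D^-(\Lambda,\Lambda')&=(-1)^{(d-1)/2}\big(K(\Lambda,\Lambda')-K(\Lambda,\Lambda'^t)\big).
\end{align*}
For degenerate $\Lambda'$ put $D^+=K$. Neither $D^+$ nor $D^-$ changes when $\Lambda$ is transposed. For odd $q$ and $n=\dim V$, let $\disc V=\pm1$ be the square class of $(-1)^{n(n-1)/2}\det V$.

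\begin{theorem}\label{main2}
Let $q$ be any prime power, and let $V$ and $W$ be quadratic spaces of odd and even dimension respectively. Let $\pi$ and $\sigma$ be irreducible quadratic unipotent representations of $\SO(V)$ and $\SO(W)$, with labels $(\Lambda_a)$ and $(\Lambda'_a)$.
\begin{enumerate}
\item[(i)] If $(\Lambda'_a)$ is not exceptional, and in particular if $q$ is even, then
\[
m(\pi,\sigma)=\prod_{a\in\Sigma}D^+(\Lambda_a,\Lambda'_a).
\]
\item[(ii)] Let $(\Lambda'_a)$ be exceptional, and fix an ordering of each of its symbols. The two representations with this label can be named $\sigma_+,\sigma_-$ in exactly one way such that, for all $V$ and $\pi$,
\[
m(\pi,\sigma_\pm)=\frac12\Big(\prod_{a\in\Sigma}D^+(\Lambda_a,\Lambda'_a)\pm\disc(V)\prod_{a\in\Sigma}D^-(\Lambda_a,\Lambda'_a)\Big).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{bound}
For irreducible $\pi,\sigma$ we have $m(\pi,\sigma)\le2^w$, where $w$ is the Witt index of the smaller space. The bound is attained when $q$ is large compared with the dimensions.
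\end{corollary}

For example, restrict the Steinberg character $(\emptyset,(1,1))_1$ of $\Sp_4(\mathbb F_2)\cong S_6$ to $\Omega_4^-(\mathbb F_2)\cong A_5$. The character of degree $5$ has $\Lambda'_1=((1),\emptyset)_0$, so it occurs twice. Each character of degree $3$ has $\Lambda'_1=(\emptyset,\emptyset)_0$, so it occurs once. This accounts for the degree $16$.

The naming in Theorem \ref{main2}(ii) resolves an ambiguity of Lusztig's correspondence. We do not compare it with the normalization in \cite{W3}. We also do not treat full orthogonal groups, or Fourier--Jacobi models other than the basic unitary one (Proposition \ref{weil}).

The proof rests on a commutation rule between $m$ and Lusztig induction which holds for all class functions, uniform or not (Theorem \ref{rec}). Several ingredients come from earlier work. For large odd $q$, the relation $K$ occurs in \cite{W1} as the Alvis--Curtis dual of the theta correspondence of \cite{AMR,P}. Proposition \ref{hc} is a finite form of \cite[Theorem 15.1]{GGP1}; compare \cite{LW}. Letting the field grow in Theorem \ref{wick} is Reeder's idea. Recovering multiplicities from their uniform projection by positivity is the strategy of Pan \cite{P} for the Weil representation. Treating all ranks at once goes back to Zelevinsky \cite{Z}.

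Section \ref{s2} sets up class functions and symbols. Section \ref{s3} introduces operators attached to cyclic tori, and Section \ref{s4} states what we need from Lusztig's theory. Section \ref{s5} proves a form of Reeder's formula for every $q$. Unitary groups are treated in Section \ref{s6}, and Theorem \ref{main2} is proved in Section \ref{s7}. Section \ref{s8} completes the proof of Theorem \ref{main1}.

\section{Preliminaries}\label{s2}

\subsection{Class functions}

Place the spaces under consideration in a large space whose polar or Hermitian form is nondegenerate. Orthogonal complements are taken there, and Witt's theorem is applied there. Let $\wG(V)$ be the group of isometries fixing $V^\perp$ pointwise. In the unitary case $\wG(V)=G(V)$. In the orthogonal case $\wG(V)$ is $\mathrm O(V)$ if $\dim V$ is even, and $G(V)\times\mathbb Z/2$ if $\dim V$ is odd. If $W=V\cap e^\perp$ is a nondegenerate hyperplane of $V$, then $\wG(W)$ is the stabilizer of $e$ in $\wG(V)$.

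Let $\CC(V)$ be the space of complex class functions on $\wG(V)$ supported on $G(V)$, with the inner product of $\wG(V)$. It is spanned by the characters $\hat\pi=\Ind_{G(V)}^{\wG(V)}\pi$. Put $\CC=\bigoplus_V\CC(V)$, summed over isometry classes, and write $\dim f=\dim V$ for $f\in\CC(V)$. For $f\in\CC(V)$ and $g\in\CC(W)$ with $\dim V-\dim W$ odd and positive, put
\[
m(f,g)=\overline{m(g,f)}=[\wG(V):G(V)]^{-1}\langle f,g\otimes\psi_N\rangle_{\wG(W)N}.
\]
By Witt's theorem this does not depend on the choices made. Put $m(f,g)=0$ if $\dim f-\dim g$ is even. Thus $m$ is a Hermitian form on $\CC$.

We have $m(\hat\pi,\hat\sigma)=m(\pi,\sigma)$. This is clear from Frobenius reciprocity unless $V$ is an even-dimensional quadratic space. In that case write $\ell=(\cdot,e)$ with $e\in V'$. The reflection in $e$, multiplied by $-1$ on $X\oplus X^\vee$, lies outside $G(V)$, centralizes $G(W)$ and preserves $\psi_N$. So the two $\mathrm O(V)$-conjugates of $\pi$ give the same multiplicity.

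In the orthogonal case with $q$ odd and $\dim W$ even, let $\gamma$ be the involution of $\CC(W)$ induced by a similitude with nonsquare multiplier. Let $\gamma=1$ in all other cases. For $q$ and $\dim V$ odd, multiplying the form by a nonsquare gives a space $V^\flat$ with the same group and the opposite discriminant. Scaling both spaces shows that
\begin{equation}\label{scale}
m(f^\flat,g)=m(f,\gamma g),
\end{equation}
where $f^\flat$ is $f\in\CC(V)$ regarded as an element of $\CC(V^\flat)$.

\subsection{Symbols}\label{s22}

A set $A$ of $n$ nonnegative integers encodes the partition $\alpha$ with $A=\{\alpha_i+n-i\}$. The symbol $(\alpha,\beta)_d$ is represented by any pair $(A,B)$ that encodes $(\alpha,\beta)$ and has $|A|-|B|=d$.

In the exterior algebra of $\mathbb C[t]$, let $e_A$ be the wedge of the $t^x$, $x\in A$, in increasing order. Let $w_x$ be left wedging by $t^x$, and let $w_x^*$ be the adjoint contraction. On the ordinary tensor square of the exterior algebra define, for $k\ge1$,
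\begin{align*}
\pp_k^+&=(-1)^{k-1}\sum_x\big(w_{x+k}w_x^*\otimes1+1\otimes w_{x+k}w_x^*\big),\\
\pp_k^-&=(-1)^{k}\sum_x\big(w_{x+k}\otimes w_x^*+w_x^*\otimes w_{x+k}\big).
\end{align*}
Let $\mathbb S$ be the space with the ordered symbols as orthonormal basis. We let $\pp_k^\pm$ act on $\mathbb S$ through representatives $e_A\otimes e_B$ with $A,B\supset\{0,\dots,k-1\}$. These operators add $k$-hooks and $k$-cohooks, with signs that do not depend on the representative. They commute with transposition. Extend $K$ bilinearly to $\mathbb S$; it is symmetric.

\begin{lemma}\label{Krec}
For $f,g\in\mathbb S$ we have $K(f,\pp_k^\pm g)=K(f,g)\pm K((\pp_k^\pm)^*f,g)$.
\end{lemma}

\begin{proof}
We may take $f,g$ to be symbols of opposite parity. Choose representatives $(A,B)$ and $(A',B')$ with
\begin{equation}\label{size}
|A|+|B|=|A'|+|B'|+1
\end{equation}
and with $A',B'\supset\{0,\dots,k-1\}$. Let $\mathsf U$ be the endomorphism of the exterior algebra induced by multiplication by $1+t$, and put $\mathsf K_x=(w_x\otimes1+1\otimes w_x)(\mathsf U\otimes\mathsf U)$.

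The vector $\mathsf Ue_{A'}$ is the sum of the $e_A$ with $|A|=|A'|$ and $\alpha'\preceq\alpha$. The vector $w_0\mathsf Ue_{A'}$ is the sum of the $e_A$ with $|A|=|A'|+1$ and $\alpha\preceq\alpha'$. Hence $K$ is the matrix of $\mathsf K_0$.

Since multiplication by $t^k$ commutes with multiplication by $1+t$, the operators $\pp_k^\pm$ commute with $\mathsf U\otimes\mathsf U$. The anticommutation relations of the $w_x,w_x^*$ then give
\[
\mathsf K_0\pp_k^\pm=\pm\pp_k^\pm\mathsf K_0+(-1)^k\mathsf K_k.
\]
Write $(-t)^k-1=(1+t)v$ with $\deg v<k$. As $v\wedge e_{A'}=v\wedge e_{B'}=0$, the operators $(-1)^k\mathsf K_k$ and $\mathsf K_0$ agree on $e_{A'}\otimes e_{B'}$. Pairing with $e_A\otimes e_B$ proves the lemma.
\end{proof}

The \emph{holes} of $A$ are the nonnegative integers outside $A$. They are the numbers $|A|+j-1-\alpha_j^{\mathsf T}$ for $j\ge1$. Let $a_1<a_2<\cdots$ and $b_1<b_2<\cdots$ be the holes of $A'$ and $B'$, and form the intervals of integers
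\[
I_0=(-\infty,a_1],\quad I_j=(a_j,a_{j+1}],\qquad J_0=(-\infty,b_1],\quad J_j=(b_j,b_{j+1}].
\]
The relation $\nu\preceq\lambda$ means $\lambda^{\mathsf T}_j\ge\nu^{\mathsf T}_j\ge\lambda^{\mathsf T}_{j+1}$ for all $j$. So, under \eqref{size}, $K(\Lambda,\Lambda')=1$ is equivalent to the following condition.
\begin{itemize}
\item[(H)] For each $j\ge1$, the row $A$ has exactly one hole in $I_j$ and the row $B$ has exactly one hole in $J_j$. The two rows together have exactly one further hole.
\end{itemize}

A \emph{family} consists of the unordered symbols whose representatives have a given multiset of entries. Entries occurring once are \emph{singles}. For a single $z$, put $r_z(\Lambda)=1$ if $z$ lies in the first row and $r_z(\Lambda)=-1$ otherwise. Call a function on a family \emph{admissible} if it is $1$, or if it is $r_yr_z$ for distinct singles $y,z$ with an even number of singles between them.

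\begin{lemma}\label{sep}
Let $\FF$ be an odd family and $\FF'$ an even family, and let $D^+$ vanish at $(\Lambda,\Lambda')\in\FF\times\FF'$. Then some function $1\pm\phi\otimes\phi'$ on $\FF\times\FF'$, with $\phi,\phi'$ admissible, is positive at $(\Lambda,\Lambda')$ and vanishes on the support of $D^+$.
\end{lemma}

\begin{proof}
Use representatives satisfying \eqref{size}. Move the entries and holes of the even symbol to the right by $\frac12$, and give the odd symbol an extra hole at $-1$ in one of its rows. In row $i$, let $h_i(x)$ be the number of holes of the odd symbol below $x$ minus that of the even symbol. By (H), $K=1$ if and only if, for one placement of the extra hole, $h_1$ and $h_2$ take values in $\{0,1\}$. This is equivalent to
\[
0\le h_1+h_2\le2\quad\text{and}\quad|h_1-h_2|\le1.
\]
The first condition depends only on the two families. If it fails, take $1+1\otimes1$.

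Suppose that it holds. List the singles of both symbols as $z_1<\dots<z_{2s+1}$. The function $h_1-h_2$ jumps by $\pm1$ at $-1$ and at each $z_i$, and nowhere else. The second condition says that these jumps cancel in consecutive pairs. The first pair can be made to cancel by the placement of the extra hole. So $K=1$ exactly when each product $r_{z_{2j}}r_{z_{2j+1}}$, $1\le j\le s$, has a prescribed value.

Call a pair \emph{mixed} if it contains a single of each symbol. Transposing one symbol changes the signs of exactly the mixed products. Therefore $D^+\ne0$ if and only if each unmixed product, and each product of two consecutive mixed products, has a prescribed value. All these functions have the form $\phi\otimes\phi'$ with $\phi,\phi'$ admissible, because only unmixed pairs lie between consecutive mixed pairs. One of them has the wrong value at $(\Lambda,\Lambda')$, and it gives the required function.
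\end{proof}

\section{Remarks on cyclic tori}\label{s3}

By a \emph{cyclic torus} we mean one of the following maximal tori $T\subset G(V_T)$, each with a sign $\kappa_T$.
\begin{itemize}
\item In the orthogonal case, the torus $T_k^\pm\subset\SO_{2k}^\pm$ attached to a positive or negative $k$-cycle. It has order $q^k\mp1$, and $\kappa_T=\pm1$.
\item In the unitary case, the torus $T_k\subset\UU_k$ attached to a $k$-cycle. It has order $q^k-(-1)^k$, and $\kappa_T=(-1)^k$.
\end{itemize}
If $\kappa_T=1$, then $T$ is a Coxeter torus of $\GL(X)$ for a maximal isotropic $X\subset V_T$. Otherwise $T$ is anisotropic. No rational element $t\ne1$ of $T$ has the eigenvalue $1$. The rational Weyl group $\Gamma_T$ of $T$ in $\wG(V_T)$ has order $\dim V_T$. Every rational maximal torus of $G(V)$ is canonically a product of cyclic tori acting on mutually orthogonal subspaces.

The group $L=T\times G(V)$ is a Levi subgroup of $G=G(V_T\perp V)$. Write $\epsilon_G=(-1)^{\Fq\text{-rank of }G}$. For a function $\varphi$ on $T$, define $P_\varphi^*:\CC(V_T\perp V)\to\CC(V)$ by Lusztig restriction:
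\[
(P_\varphi^*f)(h)=\frac{\epsilon_G\epsilon_L}{|T|}\sum_{t\in T}\overline{\varphi(t)}\,({}^*R_L^Gf)(t,h)\qquad(h\in G(V)).
\]
It is zero on spaces that do not contain $V_T$. Its adjoint $P_\varphi$ sends $\hat\pi$ to $\big(\epsilon_G\epsilon_LR_L^G(\varphi\otimes\pi)\big)^\wedge$. Comparing Witt indices gives the following.
\begin{itemize}
\item[(S)] The sign $\epsilon_G\epsilon_L$ depends only on $T$ and the parity of $\dim V$. The product of its values for the two parities is $\kappa_T$.
\end{itemize}
The operators commute with $\gamma$, since $T$ is centralized by similitudes of $V_T$ with every multiplier.

For functions $\chi,\varphi$ on the same cyclic torus $T$, put $c(\chi,\varphi)=\sum_{w\in\Gamma_T}\langle{}^w\chi,\varphi\rangle_T$. For different tori put $c(\chi,\varphi)=0$.

\begin{lemma}\label{heis}
We have $P_\varphi P_\chi=P_\chi P_\varphi$ and $P_\varphi^*P_\chi-P_\chi P_\varphi^*=c(\chi,\varphi)$.
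\end{lemma}

\begin{proof}
The first identity is transitivity of Lusztig induction. For the second we use the Mackey formula, which holds for classical groups over every finite field \cite{BM}. Let $L=T\times G(V_1)$ and $L'=T'\times G(V_2)$ be the Levi subgroups of $G(V)$ belonging to $\varphi$ and $\chi$. The formula expresses $P_\varphi^*P_\chi\hat\pi$ as a sum over the double cosets $LxL'\subset\wG(V)$ for which $L\cap{}^xL'$ contains a maximal torus. This torus may be taken rational, and $T$ and ${}^xT'$ are among its cyclic factors. So either they act on orthogonal subspaces or they coincide.

By Witt's theorem, the elements of the first kind, if there are any, form one double coset $\wG(V_1)x\wG(V_2)$. They contribute $P_\chi P_\varphi^*\hat\pi$. Elements of the second kind exist only when $T$ and $T'$ have the same type. Their double cosets are then indexed by $\Gamma_T\times\wG(V_1)/G(V_1)$, and they contribute $c(\chi,\varphi)\hat\pi$.
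\end{proof}

An element $h\in G(V)$ splits $V$ orthogonally into a part where it acts as an element $h'$ without eigenvalue $1$, and a part where it acts as a unipotent element $h''$. In the orthogonal case the first part has even dimension. Let $\CC',\CC''\subset\CC$ consist of the functions supported on elements without eigenvalue $1$, and on unipotent elements, respectively. For $\xi\in\CC'$ and $f\in\CC''$, define $(\xi\circ f)(h)=\xi(h')f(h'')$. Conjugacy classes and centralizers in $\wG$ factor accordingly, so $\circ$ is an isometry from $\CC'\otimes\CC''$ onto $\CC$. Let $\delta$ denote the characteristic function of $1\in T$.

\begin{lemma}\label{local}
Omit the factors $\epsilon_G\epsilon_L$ from the operators. Then $P_\delta$ and $P_\delta^*$ act on $\CC'\otimes\CC''$ through the second factor. If $\varphi(1)=0$, then $P_\varphi$ and $P_\varphi^*$ act through the first factor.
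\end{lemma}

\begin{proof}
Let $s$ be the semisimple part of $l=(t,h)\in L$. The character formula \cite[Chapter 12]{DM} gives
\[
({}^*R_L^GF)(l)=\big({}^*R_{C_L^\circ(s)}^{C_G^\circ(s)}F\big)(l),
\]
and the right side only involves values of $F$ at elements with semisimple part $s$. We have $C_G^\circ(s)=C^\circ_{G(U')}(s)\times G(U'')$, where $U'$ and $U''$ are the image and kernel of $s-1$. If $t=1$, then $V_T\subset U''$, and the Lusztig restriction takes place in the second factor. If $t\ne1$, then $V_T\subset U'$, and it takes place in the first. Applying the character formula also to $\xi$, we find
\[
{}^*R(\xi\circ f)(t,h)=\begin{cases}\xi(h')\,({}^*Rf)(1,h'')&\text{if }t=1,\\({}^*R\xi)(t,h')\,f(h'')&\text{if }t\ne1.\end{cases}
\]
This proves the assertions on $P^*$. Those on $P$ follow by adjunction.
\end{proof}

\section{Lusztig correspondence}\label{s4}

We state three known results in the form in which they will be used. All hold for every $q$.

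\subsection{The eigenvalues in $\mathcal A$}

For $a\in\mathcal A$ and $j\ge1$, take the cyclic torus with $\dim V_T=j\cdot\#[a]$ and $\kappa_T=u_a^j$, and let $\theta_{a,j}$ be its character dual to $a$. Put $P_{a,j}=P_{\theta_{a,j}}$. We have $c(\theta_{a,j},\theta_{a,j})=j$, and $c$ vanishes on distinct characters of this form. Let $s_{a,\lambda}$ be the operator obtained from the Schur function $s_\lambda$ by substituting $-u_a^jP_{a,j}$ for the power sum $p_j$.

\begin{proposition}\label{L1}
If $\pi$ has parameter $((\lambda_a),\pi_0)$, then $\hat\pi=\pm\prod_as_{a,\lambda_a}\hat\pi_0$. Moreover $P_{a,j}^*\hat\pi_0=0$ for all $a\in\mathcal A$ and $j\ge1$.
\end{proposition}

Indeed, by \cite[Theorem 13.25]{DM}, $\pi$ is up to sign Lusztig induced from a Levi subgroup $\prod_aM_a\times G(V_0)$, with each $M_a$ general linear or unitary. By \cite[\S15.4]{DM}, the character of $M_a$ is $\pm\sum_\rho z_\rho^{-1}\chi^{\lambda_a}(\rho)R_{T_\rho}^{M_a}(\bigotimes_i\theta_{a,\rho_i})$. The first assertion follows since $\epsilon_T=-\kappa_T$ for cyclic $T$. The second holds because Lusztig restriction respects Lusztig series.

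\subsection{Quadratic unipotent representations}

Consider the orthogonal case. For $a\in\Sigma$, let $P_{k,a}^\pm$ be the operator of the trivial $(a=1)$ or quadratic $(a\ne1)$ character of $T_k^\pm$. For a label $\bL=(\Lambda_a)$, let $\chi_\bL$ be an irreducible character with this label, or the sum of the two such characters if $\bL$ is exceptional. The functions $\hat\chi_\bL$ on a given space form an orthogonal basis of its $\gamma$-invariant quadratic unipotent functions. Let $[\Lambda]\in\mathbb S$ be the sum of the distinct orderings of $\Lambda$, and put $[\bL]=\bigotimes_a[\Lambda_a]$.

\begin{proposition}\label{L2}
Under $\hat\chi_\bL\mapsto[\bL]$, the operator $P_{k,a}^\pm$ and its adjoint correspond to $\pp_k^\pm$ and its adjoint, acting on the factor indexed by $a$.
\end{proposition}

For unipotent characters, and so for even $q$, this is Asai's formula; see \cite[Theorem 4.6.9]{GM} or \cite[\S3]{LM}. The additional sign which that formula carries for cohooks in type $D$ is absorbed by $\epsilon_G\epsilon_L$. For odd $q$ one also uses that Jordan decomposition commutes with $\epsilon_G\epsilon_LR_L^G$ in classical groups with connected centre \cite{FS}, \cite[\S4.7]{GM}. This applies directly to $\SO_{2n+1}$. In even dimension it applies to the connected conformal group. The $\chi_\bL$ are restrictions of irreducible characters of that group \cite{L2}, and restriction commutes with Lusztig induction. The statement on adjoints follows because the ratio of the norms of $\hat\chi_\bL$ and $[\bL]$ is constant in each parity.

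\begin{proposition}\label{L3}
If $\phi$ is admissible on a family $\FF$, then $\sum_{\Lambda\in\FF}\phi(\Lambda)[\Lambda]$ is a polynomial in the $\pp_k^\pm$ applied to $[(\emptyset,\emptyset)_1]$ or $[(\emptyset,\emptyset)_0]$.
\end{proposition}

This says that the corresponding combination of unipotent characters is uniform. The singles of the special symbol of $\FF$ alternate between its rows. So for admissible $r_yr_z$, exchanging $y$ and $z$ gives another symbol of a Weyl group character. By Lusztig's Fourier matrices \cite[Chapter 4]{L1}, the almost characters of these two symbols are nonzero multiples of the sums with $\phi=1$ and $\phi=r_yr_z$. For an even family this holds on the split and the nonsplit group separately. Characters with degenerate symbol are themselves uniform.

\section{Reeder's formula for every $q$}\label{s5}

For a function $\varphi$ on a cyclic torus $T$, put
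\[
E_\varphi(f,g)=m(P_\varphi f,g)-\varphi(1)\,m(f,g)-\kappa_T\,m(f,P_\varphi^*g).
\]
This is linear in $\varphi$. We first show that it vanishes when $\kappa_T=1$ or $\varphi(1)=0$.

\subsection{Parabolic induction}

Class functions on the groups $\GL_k$, over the field of scalars of our spaces, form a ring under parabolic induction. This ring acts on $\CC$ by parabolic induction, and we write $\tau^*$ for the adjoint of $\tau$.

We recall the derivatives of \cite[\S13]{Z}. The function $\tau^{(j)}$ on $\GL_{k-j}$ is obtained by parabolic restriction to $\GL_{k-j}\times\GL_j$, followed by pairing with the Gelfand--Graev character of $\GL_j$. The map $\tau\mapsto\sum_{j\ge0}\tau^{(j)}$ is a ring homomorphism. The restriction of $\tau$ to the mirabolic subgroup is $\sum_{j\ge1}\Ind_{Q_j}(\tau^{(j)}\otimes\psi_j)$. Here $Q_j$ is the block upper triangular group with diagonal blocks $\GL_{k-j}$ and the unitriangular group of size $j$, and $\psi_j$ is the standard generic character of the latter.

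\begin{lemma}\label{orbits}
If $\tau$ is a class function on $\GL_k$ and $\dim(\tau f)=\dim g+1$, then
\[
m(\tau f,g)=\sum_{j=0}^km\big(f,(\tau^{(j)})^*g\big).
\]
\end{lemma}

\begin{proof}
Let $\tau f\in\CC(V)$ and $g\in\CC(W)$, with $W=V\cap e^\perp$. We apply Mackey's theorem to the action of $\wG(W)$ on the isotropic $k$-subspaces $X\subset V$. The line $V\cap W^\perp$ is anisotropic, so $X\cap W^\perp=0$. By Witt's theorem the subspaces $X\subset W$ form at most one orbit. The subspaces $X\not\subset W$ form one orbit, which is nonempty because isotropic vectors span $V$. The first orbit gives the term $j=0$.

For the second, let $X_1=X\cap W$ have basis $x_1,\dots,x_{k-1}$, and write $W=(X_1\oplus X_1^\vee)\perp W_1$. Complete the basis of $X$ by a vector $x_k$ orthogonal to $X_1^\vee$. The space $Y=W_1\cap x_k^\perp$ maps isometrically onto $(V\cap X^\perp)/X$, so we may regard $f$ as an element of $\CC(Y)$. The stabilizer of $X$ in $\wG(W)$ consists of the elements that preserve $X_1$ and fix $x_k$ modulo $X_1$. It is therefore
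\[
\big(\GL(X_1)\times\wG(Y)\big)\ltimes N_1,
\]
where $N_1$ is the unipotent radical of the stabilizer of $X_1$ in $\wG(W)$. It acts on $X$ through the full mirabolic subgroup, and on $X^\perp/X$ through $\wG(Y)$.

Insert the mirabolic decomposition of $\tau$. The preimage of $Q_j$ lies in the parabolic subgroup of $\wG(W)$ stabilizing $\langle x_1,\dots,x_{k-j}\rangle$, and it contains the unipotent radical. Its image in the Levi quotient is $\GL_{k-j}\times\wG(Y)N$. Here $N$ is the unipotent group of the Bessel datum formed by $x_{k-j+1},\dots,x_{k-1}$ and the linear form $(\cdot,x_k)$ on $W_1$, and $\psi_j$ pulls back to $\psi_N$. By Frobenius reciprocity this summand contributes $m(f,(\tau^{(j)})^*g)$.
\end{proof}

\begin{proposition}\label{hc}
If $\kappa_T=1$, then $E_\varphi=0$.
\end{proposition}

\begin{proof}
In this proof $\theta$ and $\eta$ are characters of cyclic tori with $\kappa=1$. The operator $P_\theta$ is the action of $\tau=(-1)^{k-1}R_T^{\GL_k}\theta$. The proper parabolic restrictions of $\tau$ vanish, and its pairing with the Gelfand--Graev character is $1$. Hence $\sum_j\tau^{(j)}=\tau+1$. We prove $E_\theta(f,g)=0$ by induction on $\dim P_\theta f$. We may assume that $n=\dim P_\theta f-\dim g$ is odd. The case $n=1$ is Lemma \ref{orbits}.

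If $n<0$, choose $\eta$ with $\dim P_\eta P_\theta f=\dim g+1$. Lemma \ref{orbits} gives
\[
m(P_\eta P_\theta f,g)=m\big(f,(1+P_\theta^*)(1+P_\eta^*)g\big).
\]
By two applications of the case $n=1$, the left side equals $m(P_\theta f,g)+m(f,(1+P_\theta^*)P_\eta^*g)$. The claim follows.

If $n\ge3$, choose $\eta$ with $\dim P_\eta g=\dim P_\theta f-1$, and put $c=c(\theta,\eta)$. We expand $m(P_\theta f,P_\eta g)$ in two ways, using Lemma \ref{heis} and the induction hypothesis. Removing $P_\theta$ first, which the case $n=1$ allows, gives
\[
m\big((1+P_\eta^*)f,(1+P_\theta^*)g\big)+c\,m(f,g).
\]
Removing $P_\eta$ first gives
\[
m(P_\theta f,g)+m\big(P_\eta^*f,(1+P_\theta^*)g\big)+c\,m(f,g).
\]
Comparing the two proves the claim.
\end{proof}

\begin{proposition}\label{indep}
For $\xi,\xi'\in\CC'$ and $f,g\in\CC''$ we have
\begin{equation}\label{factor}
m(\xi\circ f,\xi'\circ g)=\langle\xi,\xi'\rangle\,m(f,g).
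\end{equation}
Moreover, on any cyclic torus, $E_\varphi=0$ whenever $\varphi(1)=0$.
\end{proposition}

\begin{proof}
For a basic pair $W\subset V$ and $h\in G(W)$, the part $h'$ is the same in $V$ and in $W$. This gives \eqref{factor} for basic pairs. In general put $F=\xi\circ f$ and $F'=\xi'\circ g$. We may assume that $\dim F'-\dim F$ is odd and positive. Choose $T$ with $\kappa_T=1$ and $\dim P_\delta F=\dim F'+1$. By Proposition \ref{hc},
\[
m(F,F')=m(P_\delta F,F')-m(F,P_\delta^*F').
\]
Both pairs on the right are basic. By Lemma \ref{local} and (S), the right side equals $\langle\xi,\xi'\rangle\big(m(P_\delta f,g)-m(f,P_\delta^*g)\big)=\langle\xi,\xi'\rangle m(f,g)$. The last assertion follows from \eqref{factor}, Lemma \ref{local} and (S).
\end{proof}

\subsection{Deligne--Lusztig characters}

Let $\bt=(\theta_i)$ and $\be=(\eta_j)$ be finite lists of characters of cyclic tori, with $\theta_i$ a character of $T_i$. Put $P_\bt=\prod_iP_{\theta_i}$ and
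\[
Z(\bt,\be)=\sum_M\prod_{(i,j)\in M}\kappa_{T_i}\,c(\theta_i,\eta_j),
\]
where $M$ runs over the partial matchings between the two lists, including the empty one. The function $Z$ is symmetric, and
\begin{equation}\label{Zrec}
Z(\bt,\be)=Z(\bt\setminus\theta_1,\be)+\kappa_{T_1}\sum_jc(\theta_1,\eta_j)\,Z(\bt\setminus\theta_1,\be\setminus\eta_j).
\end{equation}
By a \emph{vacuum} we mean the function $\hat1$ on the zero space or on a quadratic space of dimension one. For a vacuum $v$ we have $P_\bt v=(\epsilon_G\epsilon_TR_T^G\bt)^\wedge$, where $T=\prod_iT_i$.

\begin{theorem}\label{wick}
If $v,v'$ are vacua and $\dim P_\bt v-\dim P_\be v'$ is odd, then
\[
m(P_\bt v,P_\be v')=Z(\bt,\be).
\]
\end{theorem}

\begin{proof}
First consider a basic pair $G=G(V)\supset H=G(W)$, with maximal tori $T$ and $S$ carrying $\bt$ and $\be$. We use induction on the total length of the lists, for all $q$ at once.

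Replace $\theta_1$ by another character $\theta_1'$ of $T_1$. Apply Proposition \ref{indep} to $\theta_1-\theta_1'$, then Lemma \ref{heis} and the induction hypothesis. Comparison with \eqref{Zrec} shows that the two sides change by the same amount. The same holds for every entry of either list. So the difference of the two sides is an integer $A(q)$ independent of the characters. Averaging over all characters gives
\begin{equation}\label{avg}
A(q)=\epsilon_G\epsilon_T\epsilon_H\epsilon_S\,\frac1{|H|}\sum_{u\in H\text{ unipotent}}Q_T^G(u)Q_S^H(u)-\sum_M\prod_{(i,j)\in M}\kappa_{T_i}\frac{|\Gamma_{T_i}|}{|T_i|}.
\end{equation}
Here $Q$ denotes Green functions, and $M$ matches only tori of the same type.

Extend scalars to $\mathbb F_{q^n}$, with $n\equiv1$ modulo an integer so divisible that the types of the groups and tori do not change. By \cite{L3} and \cite[Theorem 5.5]{Sho}, for every $q$ the Green functions are the trace functions of the Springer complex, with Frobenius twisted by the Weyl group element of the torus. The stalk at $u$ is the cohomology of the Springer fibre $\mathcal B_u$. By Deligne's bound, the geometric $H$-class of $u$ therefore contributes $O(q^{n\,e(u)})$ to the first term of \eqref{avg}, where
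\[
e(u)=\dim\mathcal B_u^G+\dim\mathcal B_u^H-\dim C_H(u).
\]
In every characteristic there are finitely many unipotent classes, and $2\dim\mathcal B_u^G=\dim C_G(u)-\operatorname{rank}G$ \cite{Sp}. Also $\operatorname{rank}G+\operatorname{rank}H=\dim G/H$, for the absolute ranks. Hence
\[
2e(u)=\dim C_G(u)/C_H(u)-\dim G/H.
\]
The element $u$ fixes the $C_G(u)$-orbit of the base point of $G/H$ pointwise. The group $H$ acts faithfully on $G/H$, because $W$ contains no nonzero $G$-stable subspace. So $e(u)<0$ for $u\ne1$. The contribution of $u=1$ is $|G|_{p'}|H|_{p'}/(|T||S||H|)$, which tends to $1$. The sum over $M$ also tends to $1$.

Thus the integers $A(q^n)$ vanish for large $n$. By the Grothendieck trace formula, $|H(\mathbb F_{q^n})|\,|T(\mathbb F_{q^n})|\,A(q^n)$ is a finite sum $\sum_ic_iz_i^n$ on our progression. Such a sum, if it vanishes for large $n$, vanishes on the whole progression. Taking $n=1$ gives $A(q)=0$.

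In general, suppose that $\dim P_\bt v<\dim P_\be v'$. Choose a character $\theta_0$ of a cyclic torus with $\kappa=1$ such that $\dim P_{\theta_0}P_\bt v=\dim P_\be v'+1$. By Proposition \ref{hc},
\[
m(P_\bt v,P_\be v')=m(P_{\theta_0}P_\bt v,P_\be v')-m(P_\bt v,P_{\theta_0}^*P_\be v').
\]
Both pairs on the right are basic, and Lemma \ref{heis} and \eqref{Zrec} finish the proof.
\end{proof}

\section{Unitary groups}\label{s6}

The following lemma holds in both cases. Regard $Z$ as a bilinear form on polynomials in the variables $P_{a,j}$, $a\in\mathcal A$.

\begin{lemma}\label{schur}
We have $Z\big(\prod_as_{a,\lambda_a},\prod_as_{a,\mu_a}\big)=\pm\prod_am_{u_a}(\lambda_a,\mu_a)$.
\end{lemma}

\begin{proof}
The form $Z$ factors over $a$, so fix $a$ and put $u=u_a$. In terms of the Hall inner product, its value on the monomials indexed by partitions $\rho,\rho'$ is
\[
\Big\langle\prod_i(p_{\rho_i}+1),\ \prod_i(u^{\rho'_i}p_{\rho'_i}+1)\Big\rangle.
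\]
Insert the definition of $s_{a,\lambda}$, and apply the isometry $p_j\mapsto-u^jp_j$ to both arguments. This gives
\[
Z(s_{a,\lambda},s_{a,\mu})=\big\langle s_\lambda|_{p_j\mapsto p_j-u^j},\ u^{|\mu|}s_\mu|_{p_j\mapsto p_j-1}\big\rangle.
\]
By the Pieri rule, $s_\lambda|_{p_j\mapsto p_j-z^j}=\sum_{\nu\preceq\lambda}(-z)^{|\lambda|-|\nu|}s_\nu$. The lemma follows from the orthonormality of Schur functions.
\end{proof}

In the unitary case, Proposition \ref{L1}, Theorem \ref{wick} and Lemma \ref{schur} give Theorem \ref{main1} up to sign. Both sides are nonnegative, so they are equal.

The same argument computes tensor products with the Weil character
\[
\omega(h)=(-1)^n(-q)^{\dim\ker(h-1)}
\]
of $\UU_n(\Fq)$, which is a character for every $q$ \cite{Ge}. Compare \cite{LW,LMS}.

\begin{proposition}\label{weil}
For irreducible representations $\pi,\sigma$ of $\UU_n(\Fq)$ with parameters $(\lambda_a)$, $(\mu_a)$, we have $\langle\pi,\sigma\otimes\omega\rangle=\prod_am_{u_a}(\lambda_a,\mu_a)$.
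\end{proposition}

\begin{proof}
We have $\omega\cdot(\xi\circ f)=(-1)^{\dim\xi}\,\xi\circ(\omega f)$. So Lemma \ref{local} gives $\langle P_\varphi f,\omega g\rangle=\kappa_T\langle f,\omega P_\varphi^*g\rangle$ when $\varphi(1)=0$. The proof of the basic case of Theorem \ref{wick} now applies with $G=H$ and an extra factor $\omega(u)$ in \eqref{avg}. This factor is a signed power of $q$ on each geometric class. The exponent becomes $e(u)=\dim\ker(u-1)-n$, which is negative for $u\ne1$, and the term $u=1$ again tends to $1$. Thus $\langle P_\bt v,\omega P_\be v\rangle=Z(\bt,\be)$, and Lemma \ref{schur} applies.
\end{proof}

\section{Special orthogonal groups}\label{s7}

\subsection{The $\gamma$-invariant quadratic unipotent characters}

The next proposition contains Theorem \ref{main2}(i).

\begin{proposition}\label{qu}
For an odd label $\bL$ and an even label $\bL'$ we have
\[
m(\chi_\bL,\chi_{\bL'})=\prod_{a\in\Sigma}D^+(\Lambda_a,\Lambda'_a).
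\]
\end{proposition}

\begin{proof}
By \eqref{scale}, the left side does not depend on the discriminant of the odd space. Regard the two sides as bilinear forms $\mathcal M$ and $\mathcal D$ in the vectors $[\bL]$ and $[\bL']$. Then $\mathcal D$ is the restriction of $\bigotimes_a\frac12K$. Put $\Delta=\mathcal M-\mathcal D$.

\emph{Step 1: uniform functions.} The form $\mathcal D$ equals $1$ on the pair of labels of rank zero. By Lemmas \ref{Krec} and \ref{heis} and Proposition \ref{L2}, its values on monomials in the $P_{k,a}^\pm$ applied to these labels satisfy \eqref{Zrec} in both arguments. They therefore equal $Z$. So do those of $\mathcal M$, by Theorem \ref{wick}. By Proposition \ref{L3}, the sum of $\Delta$ over a product of families, weighted by a product of admissible functions, is zero.

\emph{Step 2: the support.} Suppose that $D^+(\Lambda_a,\Lambda'_a)=0$ for some $a$. Use the weight of Lemma \ref{sep} at $a$, and the weight $1$ at the other index if there is one. The weighted sum of $\mathcal D$ is zero, hence so is that of $\mathcal M$. All terms of the latter are nonnegative, so $\mathcal M([\bL],[\bL'])=0$. Thus $\Delta$ is supported in the support of $\mathcal D$.

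\emph{Step 3: a minimal counterexample.} Suppose that $\Delta([\bL],[\bL'])\ne0$, with the total rank of the symbols minimal. We claim that all their partitions are empty.

Fix $a$, and keep the symbols at the other index fixed. Order $\Lambda_a$ and $\Lambda'_a$ so that their defects satisfy $d>0$ and $d'\ge0$. Let $\Lambda=(\alpha,\beta)_d$ and $\Lambda'=(\alpha',\beta')_{d'}$ run over the symbols with the same ranks and defects as $\Lambda_a$ and $\Lambda'_a$. Form the nonzero symmetric function
\[
F=\sum\Delta(\Lambda+\Lambda^t,\Lambda'+\Lambda'^t)\,s_\alpha(X_1)s_\beta(X_2)s_{\alpha'}(Y_1)s_{\beta'}(Y_2).
\]
It is homogeneous in $X$ and in $Y$, and we must show that it is constant.

By the Murnaghan--Nakayama rule, $\pp_k^+$ is multiplication by $\pm(p_k(X_1)+p_k(X_2))$, and likewise for $Y$. By Proposition \ref{hc}, Lemma \ref{Krec} and minimality, $F$ is orthogonal to all multiples of these elements. Hence $F$ is a polynomial in the differences $p_k(X_1)-p_k(X_2)$ and $p_k(Y_1)-p_k(Y_2)$. We write
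\[
F=F_0(X_1-X_2,\,Y_1-Y_2).
\]
In particular, $F$ stays nonzero when one $X_i$ and one $Y_j$ are set to zero. By Step 2 we have $d'=d\pm1$.

If $d'=d+1$, every term has $\alpha'\preceq\alpha$ and $\beta\preceq\beta'$. Setting $X_1=Y_2=0$ leaves only a constant, so $F$ is constant. If $d'=d-1>0$, set $X_2=Y_1=0$ instead.

There remains the case $d=1$, $d'=0$. Here $F$ is symmetric in $Y_1,Y_2$, and every term satisfies
\begin{equation}\label{d0}
(\alpha\preceq\alpha',\ \beta'\preceq\beta)\quad\text{or}\quad(\alpha\preceq\beta',\ \alpha'\preceq\beta).
\end{equation}
Set $X_2=0$ and write the result as $\sum_\alpha s_\alpha(X_1)F_\alpha(Y_1-Y_2)$, with $F_\alpha$ of degree $r$. If $r=0$, then \eqref{d0} forces $\alpha=\emptyset$, and $F$ is constant.

Suppose that $r>0$. By \eqref{d0}, no term of $F_\alpha(Y_1-Y_2)$ involves both alphabets. So $F_\alpha$ is primitive, hence a multiple of $p_r$. The symmetry in $Y_1,Y_2$ makes $r$ even. Both $s_{(r)}$ and $s_{(1^r)}$ occur in $p_r$, so $F_\alpha\ne0$ implies $\alpha\preceq(r)$ and $\alpha\preceq(1^r)$. This forces $r=2$ and $\alpha=(1)$. Then $F$ is a nonzero multiple of $p_1(X_1-X_2)p_2(Y_1-Y_2)$. It contains $s_{(1)}(X_2)s_{(2)}(Y_1)$, contrary to \eqref{d0}. The claim is proved.

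A family contains at most one symbol whose partitions are both empty. So, by the claim, $(\bL,\bL')$ is the only point of its product of families at which $\Delta\ne0$. This contradicts Step 1 with weight $1$.
\end{proof}

\subsection{The commutation rule}

\begin{theorem}\label{rec}
In the orthogonal case, for every function $\varphi$ on a cyclic torus $T$ and all $f,g\in\CC$,
\[
m(P_\varphi f,g)=\varphi(1)\,m(f,g)+\kappa_T\,m(f,P_\varphi^*g).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{indep}, $E_\varphi=\varphi(1)E$, where $E=E_\delta=E_1$ and $1$ is the trivial character of $T$.

We first show that $E$ vanishes on the space $\CC^\gamma$ of $\gamma$-invariant functions. On quadratic unipotent functions this follows from Propositions \ref{qu} and \ref{L2} and Lemma \ref{Krec}. In Proposition \ref{L1}, write each $P_\theta$ as $P_1+P_{\theta-1}$, and apply the projector $(1+\gamma)/2$. This shows that $\CC^\gamma$ is spanned by its quadratic unipotent part and the spaces $P_\chi\CC^\gamma$, where $\chi$ is a function on a cyclic torus $T'$ with $\chi(1)=0$. For such $\chi$, Proposition \ref{indep} and Lemma \ref{heis} give
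\[
E(P_\chi f,g)=\kappa_{T'}E(f,P_\chi^*g),\qquad E(f,P_\chi g)=\kappa_{T'}E(P_\chi^*f,g).
\]
In the second identity the two commutator terms cancel. Induction on $\dim f+\dim g$ now gives $E=0$ on $\CC^\gamma$. This completes the proof for even $q$.

Let $q$ be odd. By \eqref{factor}, Lemma \ref{local} and (S),
\begin{equation}\label{Efac}
E(\xi\circ f,\xi'\circ g)=\langle\xi,\xi'\rangle\,E(f,g).
\end{equation}
So it suffices to treat $f,g\in\CC''$ of opposite parity, where the even one is negated by $\gamma$.

Take a unipotent element $u$ with Jordan blocks $(3,1)$ in a four-dimensional quadratic space. The nonzero values of $(x,(u-1)^2x)$ form a single square class, and a similitude with nonsquare multiplier changes this class. Hence $\gamma$ moves the conjugacy class of $-u$, and there is a nonzero $\xi\in\CC'$ with $\gamma\xi=-\xi$. Both $\xi\circ f$ and $\xi\circ g$ lie in $\CC^\gamma$; recall that $\gamma=1$ in odd dimension. By \eqref{Efac}, $E(f,g)=0$.
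\end{proof}

\subsection{The exceptional labels}

\begin{lemma}\label{rigid}
Let $\Lambda'$ be a nondegenerate even symbol. Consider the linear forms $\Phi$ on the odd part of $\mathbb S$ such that
\begin{enumerate}
\item[(a)] $\Phi(\Lambda^t)=-\Phi(\Lambda)$;
\item[(b)] $\Phi(\Lambda)=0$ whenever $D^+(\Lambda,\Lambda')=0$;
\item[(c)] $\Phi\circ\pp_k^+=\Phi\circ\pp_k^-=\Phi$ for all large $k$.
\end{enumerate}
They form a space of dimension at most one.
\end{lemma}

\begin{proof}
Fix a representative of $\Lambda'$, and use the notation $a_j,b_j,I_j,J_j$ of \S\ref{s22}. Describe an odd symbol by the pair $(S,S')$ of its sets of holes, translated to the normalization \eqref{size}. Some holes may then be negative, and (H) remains valid. The operator $\pp_k^+$ moves one hole down by $k$ within its row, and $\pp_k^-$ moves it down by $k$ into the other row.

Let $\II$ be the set of transversals of $(I_j)_{j\ge1}$, that is, of sets consisting of one point from each of these intervals. Define $\JJ$ likewise. By (H), a point in the support of $D^+(\cdot,\Lambda')$ arises from a pair in
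\[
\mathcal P=(\II\times\JJ)\cup(\JJ\times\II)
\]
by adding one hole, taken from the interval $I_0$ or $J_0$ that belongs to its row. In particular it has at most one negative hole, and both its rows contain all integers from some fixed $n$ on.

\emph{Reduction to $\mathcal P$.} Suppose that $(S,S')$ has no negative hole and both rows contain all integers $\ge n$. Let $y<0$, and apply (c) to $(S\cup\{y\},S')$ with $k$ large. By (b), only the move of $y$ contributes. Its coefficient is $+1$ for both operators, by their definitions. The same is true with the rows exchanged. Hence
\[
\Psi(S,S'):=\Phi(S\cup\{y\},S')=\Phi(S,S'\cup\{y\})
\]
is independent of $y<0$. The function $\Psi$ is antisymmetric and supported on $\mathcal P$.

Now apply (c) to a symbol without negative holes whose rows contain all integers $\ge n$. It shows that the value of $\Phi$ is a signed sum of the values of $\Psi$ on the pairs obtained by deleting one hole. Thus $\Psi$ determines $\Phi$. It is enough to find one pair such that $\Psi=0$ as soon as $\Psi$ vanishes there.

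Let $(S,S')\in\mathcal P$, and let $x\ge0$ lie outside $S$. Since $\Lambda'$ is even, the defects occurring in $\mathcal P$ are congruent modulo $4$. So deleting a hole of $S'$ from $(S\cup\{x\},S')$ never gives a pair in $\mathcal P$. Consequently
\begin{equation}\label{move}
\sum_{z\in S\cup\{x\}}\pm\Psi\big((S\cup\{x\})\setminus\{z\},S'\big)=0,
\end{equation}
unless $S\cup\{x\}$ is a transversal of $(I_j)_{j\ge0}$ and $S'\in\JJ$, or $S\cup\{x\}$ is a transversal of $(J_j)_{j\ge0}$ and $S'\in\II$.

Take $S\in\II$, $S'\in\JJ\setminus\II$ and $x\in I_i$ with $i\ge1$. Then \eqref{move} applies and has two terms. It says that $|\Psi|$ is unchanged when the point of $S$ in $I_i$ is replaced by $x$. Therefore
\begin{equation}\label{const}
|\Psi(\cdot,S')|\text{ is constant on }\II\text{ for }S'\in\JJ\setminus\II,
\end{equation}
and the same holds with $\II$ and $\JJ$ exchanged. If neither of $\II,\JJ$ contains the other, it follows that $|\Psi|$ is constant on $\mathcal P\setminus(\II\cap\JJ)^2$. This settles the case $\II\cap\JJ=\emptyset$.

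Assume now that $\II\cap\JJ\ne\emptyset$. The $i$-th point of a common transversal lies in $I_i\cap J_i$, so $a_i=b_i$ for large $i$. As $\Lambda'$ is nondegenerate, there is a largest $j$ with $a_j\ne b_j$. By symmetry assume that $a_j<b_j$.

\emph{The case $j\ge2$.} The point $x=b_j$ lies in $I_j\cap J_{j-1}$, so it belongs to no common transversal. It does belong to some member of $\II$ and to some member of $\JJ$, so neither set contains the other. For $S,S'\in\II\cap\JJ$, the set $S\cup\{x\}$ misses $I_0$ and $J_0$. So \eqref{move} expresses $\Psi(S,S')$ through values outside $(\II\cap\JJ)^2$. This settles the case.

\emph{The case $j=1$.} Here $I_i=J_i$ for $i\ge2$, $J_1\subsetneq I_1$, and $I_1\setminus J_1\subset J_0$. Thus $\JJ\subsetneq\II$. Let $S\in\II$ and $S'\in\JJ$. Let $x$ share both its $I$-interval and its $J$-interval with one point of $S$. Then \eqref{move} applies and has two terms. Hence $|\Psi(\cdot,S')|$ is constant on $\JJ$ and on $\II\setminus\JJ$. As $\Psi(S',S')=0$, the function $\Psi$ vanishes on $\JJ\times\JJ$. By the counterpart of \eqref{const}, $|\Psi|$ is constant on $(\II\setminus\JJ)\times\JJ$. This settles the last case.
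\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(ii)]
Let $\sigma,\sigma'$ be the two characters with label $\bL'$, and let $\chi_\bL$ be a character of $\SO(V)$. By \eqref{scale}, the number
\[
\phi(\bL)=\disc(V)\big(m(\chi_\bL,\sigma)-m(\chi_\bL,\sigma')\big)
\]
depends only on $\bL$. By Proposition \ref{qu}, the sum of the two multiplicities is $\prod_aD^+(\Lambda_a,\Lambda'_a)$. So $\phi$ vanishes where this product is $0$, and $\phi=\pm1$ where it is $1$.

For $2k>\dim W$, the adjoint of $P_{k,a}^\pm$ kills $\CC(W)$. Also $\disc(V_T\perp V)=\kappa_T\disc V$. So Theorem \ref{rec} and Proposition \ref{L2} give $\phi\circ\pp_k^\pm=\pm\phi$ in each variable, for large $k$. The operator $\pp_k^+$ preserves the defect $d$, and $\pp_k^-$ changes it by $\pm2$. Hence $(-1)^{(d-1)/2}\phi$ satisfies the conditions of Lemma \ref{rigid} in each variable. By Lemma \ref{Krec}, so does $K(\cdot,\Lambda'_a-\Lambda_a'^t)$.

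Order $\Lambda'_a$ for the moment as $(\alpha',\beta')_{d'}$, with $\alpha'\not\subset\beta'$ if $d'=0$. At $\Lambda_a=(\alpha',\beta')_{d'+1}$ we have $D^+=1$ and $D^-=\pm1$. Lemma \ref{rigid} now shows that $\phi$ is a constant multiple of $\prod_aD^-(\Lambda_a,\Lambda'_a)$, and evaluation at these symbols shows that the constant is $\pm1$. Exchanging $\sigma$ and $\sigma'$ changes its sign. This gives the formula and the uniqueness of the naming.
\end{proof}

\section{Decomposition of the Bessel multiplicity}\label{s8}

\begin{proof}[Proof of Theorem \ref{main1}]
The unitary case was proved in Section \ref{s6}. In the orthogonal case, let $\bt,\be$ be lists of characters $\theta_{a,j}$ with $a\in\mathcal A$. The adjoints $P_{a,j}^*$ kill $\hat\pi_0$ and $\hat\sigma_0$. By Theorem \ref{rec} and Lemma \ref{heis}, the numbers $m(P_\bt\hat\pi_0,P_\be\hat\sigma_0)$ satisfy the recursion \eqref{Zrec} in both lists. Hence
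\[
m(P_\bt\hat\pi_0,P_\be\hat\sigma_0)=m(\pi_0,\sigma_0)\,Z(\bt,\be).
\]
Proposition \ref{L1} and Lemma \ref{schur} give the formula up to sign, and both sides are nonnegative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bound}]
A factor with $u_a=-1$ is at most $1$. A factor with $u_a=1$ is at most $2^{\min(|\lambda_a|,|\mu_a|)}$, and $a$ accounts for at least $\min(|\lambda_a|,|\mu_a|)$ hyperbolic planes in each space. In the orthogonal case, $m(\pi_0,\sigma_0)\le\prod_aD^+(\Lambda_a,\Lambda'_a)$, and each $D^+$ is at most $2$. If $D^+=2$, then the even symbol has defect $0$ and both symbols have positive rank. This accounts for one more hyperbolic plane in each space. The bound follows.

For sharpness, split off $w$ hyperbolic planes from both spaces, and choose irreducible representations of the remaining groups with nonzero multiplicity. For large $q$ there are $w$ elements $a\in\mathcal A$ with $u_a=1$ and $\#[a]=2$ that occur in neither parameter. Adjoining $\lambda_a=\mu_a=(1)$ for each of them multiplies the multiplicity by $2^w$.
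\end{proof}

\end{document}
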